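\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\oc}{\mathrm{1c}}
\newcommand{\Cl}{\mathfrak{Cl}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\sS}{\mathsf S}
\newcommand{\sA}{\mathsf A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\epsilon}

\title[The scattering map for decaying perturbations]{The scattering map for Schr\"odinger operators with decaying perturbations}
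\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=D_t+\Delta_{g(t)}+V$ on $\R^{n+1}$. Hassell and Jia showed that the scattering map of $P$ is a 1-cusp Fourier integral operator if the perturbation has compact support in spacetime and the metrics are non-trapping. We replace compact support by symbolic decay at an arbitrary positive rate, using modified asymptotic data in the long-range case. In this generality the scattering map is a 1-cusp Fourier integral operator if and only if every $g(t)$ is non-trapping. In the presence of trapping it is still such an operator microlocally away from the trapped rays, and it is bounded on every 1-cusp Sobolev space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Asymptotic data and the scattering map}
This article concerns global solutions of $Pu=0$ on $\R^{n+1}_{t,z}$, where
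\begin{equation}
P=D_t+\Delta_{g(t)}+V(t,z),\qquad D_t=-i\partial_t .
\end{equation}
Here $g(t)$ is a smooth family of Riemannian metrics on $\R^n$, $\Delta_{g(t)}\ge0$ is its Laplacian, and $V$ is complex-valued. The scattering map $S$ takes the asymptotic data of a solution at $t=-\infty$ to its data at $t=+\infty$. Hassell and Jia \cite[Theorem 1.1]{HJ} proved that $S$ is an elliptic 1-cusp Fourier integral operator under two hypotheses: $P$ is free outside a compact subset of spacetime, and every $g(t)$ is non-trapping. They point out that a rate of decay would be the natural replacement for the first. We show that any positive rate suffices, and that the second hypothesis is necessary.

Let $S^m$ be the space of functions on $\R^{n+1}$ with $|\partial_{t,z}^\alpha a|\le C_\alpha\ang{t,z}^{m-|\alpha|}$ for all $\alpha$. We assume throughout that
\begin{equation}\label{eq:hyp}
g_{ij}-\delta_{ij},\ \Re V\in S^{-\mu},\qquad \Im V\in S^{-\nu},\qquad \mu>0,\quad \nu>1 .
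\end{equation}
By decreasing the exponents we may, and do, assume that $1/\mu\notin\mathbb N$ and $\nu\le1+\mu$. The classical Hamiltonian is
\[
p(t,z,\zeta)=\sum g^{ij}\zeta_i\zeta_j+\Re V=|\zeta|^2+k(t,z,\zeta).
\]
When $\mu<1$, solutions need not be asymptotically free, and we use a standard modification. Put $N_0=\lfloor1/\mu\rfloor$, $\psi_0=0$ and
\begin{equation}\label{eq:mod}
\psi_{j+1}(t,Z)=\int_0^tk\big(t',2t'Z+\nabla\psi_j(t',Z),Z\big)\,dt',\qquad \psi=\psi_{N_0},\qquad \Psi=t|Z|^2+\psi .
\end{equation}
Let $\hat u=\cF u$ be the Fourier transform in $z$. By Proposition~\ref{prop:exist} below, every solution $u\in C(\R;L^2)$ has limits
\begin{equation}\label{eq:data}
f_\pm(Z)=\lim_{t\to\pm\infty}e^{i\Psi(t,Z)}\hat u(t,Z)\quad\text{in }L^2(\R^n),
\end{equation}
and $S:f_-\mapsto f_+$ is an isomorphism of $L^2$. If $\mu>1$ then $\psi=0$, and \eqref{eq:data} says that $u\sim(4\pi it)^{-n/2}e^{i|z|^2/4t}f_\pm(z/2t)$ in $L^2$. So in that case $S$ is the map studied in \cite{GGH,HJ}.

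Let $X=\overline{\R^n}$ be the radial compactification. A point of the 1-cusp cotangent bundle ${}^{\oc}T^*X$ can be regarded as a free ray in spacetime. Base infinity consists of the rays of infinite speed, and fibre-infinity is reached as the ray moves away from the origin. The Hamilton flow of $p$ defines the \emph{classical scattering map} $\Cl$, which takes incoming rays to outgoing rays (Section~\ref{sec:classical}).

A compactly supported perturbation does not affect distant rays, so in \cite{HJ} the map $S$ is the identity near fibre-infinity. Under \eqref{eq:hyp}, a ray of frequency $r$ at distance $L$ from the origin acquires a phase of size $rL^{1-\mu}$. This is unbounded in $r$, however large $L$ and $\mu$ are. We therefore need a description of $S$ that is uniform up to the corner of the compactified phase space. Definition~\ref{def:FIO} allows for this. At finite 1-cusp frequency the operators defined there belong to the class of \cite{HJ}.

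\subsection{Main results}
A metric is \emph{non-trapping} if each of its geodesics tends to infinity in both directions.

\begin{thm}\label{thm:main}
Under \eqref{eq:hyp}, the following are equivalent.
\begin{enumerate}
\item[(i)] Every metric $g(t)$ is non-trapping.
\item[(ii)] $S$ is a 1-cusp Fourier integral operator of order zero, in the sense of Definition~\ref{def:FIO}.
\end{enumerate}
When they hold, $\Cl$ extends to a diffeomorphism of ${}^{\oc}T^*X$. The operator $S$ is associated to $\Cl$ and is elliptic everywhere, including at fibre-infinity. Near fibre-infinity its phase differs from that of the identity by a 1-cusp symbol of order $(1-\mu,1)$, and its amplitude differs from that of the identity by a symbol of order $(1-\nu,0)$.
\end{thm}

The theorem of \cite{HJ} is a special case, and the order $(1-\mu,1)$ cannot in general be lowered; see Section~\ref{sec:remarks}. The implication (i)$\Rightarrow$(ii) comes from a microlocal statement which has no dynamical hypothesis. A ray of infinite speed lies in one time slice $\{t=v\}$ and gives incoming data for a geodesic of $g(v)$. We call the ray \emph{trapped} if this geodesic does not escape in the forward direction. The trapped rays form a compact subset of ${}^{\oc}T^*_{\partial X}X$.

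\begin{thm}\label{thm:micro}
Assume \eqref{eq:hyp}. Let $\Op(b)$ be a 1-cusp pseudodifferential operator of order zero as in \eqref{eq:Op}, and suppose that $\supp b$ contains no trapped ray. Then $S\Op(b)$ is a 1-cusp Fourier integral operator of order zero associated to $\Cl$. It is elliptic wherever $b$ is.
\end{thm}

\begin{thm}\label{thm:bdd}
Assume \eqref{eq:hyp}. Whether or not there is trapping, $S$ and $S^{-1}$ are bounded on the 1-cusp Sobolev spaces $H^{m,l}_{\oc}$ for all $m,l\in\R$. In particular, $S$ is an isomorphism of the Schwartz space $\mathcal S(\R^n)$.
\end{thm}

For compactly supported, non-trapping perturbations the boundedness of $S$ is a corollary in \cite{HJ}, and the case $m=l\in\mathbb Z$ is due to Gell-Redman, Gomes and Hassell \cite{GGH}. Note that \eqref{eq:hyp} requires decay in time as well as in space. We do not treat stationary perturbations.

\subsection{Relation with previous literature}
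The 1-cusp calculus was introduced by Vasy and Zachos \cite{VZ}. The correspondence between 1-cusp covectors and rays, and the class of Fourier integral operators at finite frequency, are from \cite{HJ}. Jia \cite{J1,J2} has applied that class to the recovery of compactly supported metrics and potentials. Fujii and Ito \cite{FI} characterize the spacetime singularities of solutions, in terms of the initial state, for non-compactly supported perturbations.

Modifiers like \eqref{eq:mod} go back to Dollard \cite{Do} and Buslaev and Matveev \cite{BM}; see also \cite{Ho76}. For time-dependent potentials in flat space, existence and completeness of modified wave operators are studied by Kitada and Yajima \cite{KY} and by Derezi\'nski and G\'erard \cite{DG}. Section~\ref{sec:scatt} adapts that theory to metrics.

For stationary metrics, Hassell and Wunsch \cite{HW} and Ito and Nakamura \cite{IN} describe the propagator in terms of Fourier integral operators, and \cite{IN} also treats short-range wave operators. Nakamura used a momentum-space modifier to propagate singularities for long-range metrics \cite{N1}, and showed that the long-range scattering matrix at a fixed energy is a Fourier integral operator \cite{N2}. From these works we take the idea of working in a modified interaction picture at high frequency. Our phase functions at finite frequency are Chaperon's broken-orbit generating functions \cite{Ch}.

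The proof in \cite{HJ} composes two Poisson operators, and uses compact support to start the parametrix from the free one. We argue differently, and do not rely on the results of that paper. We apply $S$ to the data of a free solution focused at a point $(v,y)$ of spacetime, and translate the modifier in time by $v$. After rescaling, the interaction Hamiltonian is integrable in time for every $\mu>0$, uniformly in the frequency and in $(v,y)$. A WKB construction is then valid all the way from $t=-\infty$ to $t=+\infty$.

\subsection{Outline of this article}
Section~\ref{sec:phase} describes the phase space and the class of operators. Section~\ref{sec:scatt} constructs $\Cl$ and $S$. Section~\ref{sec:resc} contains the rescaling and the WKB construction. These are applied near fibre-infinity in Section~\ref{sec:inf}, where we prove Theorem~\ref{thm:bdd}, and at finite frequency in Section~\ref{sec:fin}. Theorems~\ref{thm:main} and~\ref{thm:micro} are proved in Section~\ref{sec:proof}.

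\section{The 1-cusp phase space and Fourier integral operators}\label{sec:phase}

\subsection{Rays and charts}
Put
\[
\rho(Z)=(1+4|Z|^2)^{1/2},\qquad \theta(Z)=(1,2Z)/\rho(Z),\qquad \Xi(Z)=(-|Z|^2,Z).
\]
The map $\theta$ identifies $X$ with a closed hemisphere in $\R^{n+1}$, and $1/\rho$ defines $\partial X$. For $w=(v,y)\in\R\times\R^n$ let
\[
e_w(Z)=e^{-iw\cdot\Xi(Z)}=e^{iv|Z|^2-iy\cdot Z}.
\]
This is the asymptotic datum of the free solution that equals $\delta_y$ at time $v$. With $\hat Z=Z/|Z|$,
\[
w\cdot d\Xi=(y-2vZ)\cdot dZ=\Big(-2v+\frac{y\cdot\hat Z}{|Z|}\Big)|Z|\,d|Z|+|Z|\,y\cdot d\hat Z .
\]
Near $\partial X$ the bundle ${}^{\oc}T^*X$ is spanned by $|Z|\,d|Z|$ and $|Z|\,d\hat Z$. Hence $w\mapsto w\cdot d\Xi$ identifies its fibre at $\theta$ with the space of lines $w+\R\theta$, smoothly up to $\partial X$. Apart from the sign of the fibre variable, this is the identification of \cite[Section 3.3]{HJ}.

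We cover $X$ by charts $\Omega$, each paired with a hyperplane $\Pi\subset\R^{n+1}$ transversal to $\theta$:
\[
\Omega=\{|Z|<2\},\quad\Pi=\{v=0\};\qquad\quad \Omega=\{|Z|>1,\ \pm\hat Z_j>1/(2n)\},\quad\Pi=\{y_j=0\}.
\]
Let $\eta(Z)$ be the orthogonal projection of $\Xi(Z)$ to $\Pi$. It is a coordinate system on the interior of $\Omega$, and $w\in\Pi$ is the dual variable. Its Jacobian $J$ is $1$ or $2|Z_j|$, so $J/\rho$ is smooth and positive on $\Omega$. The vector fields $\partial_\eta$ are a frame of 1-cusp vector fields. In the second kind of chart they are $-(2Z_j)^{-1}\partial_{Z_j}$ and $\partial_{Z_i}-(Z_i/Z_j)\partial_{Z_j}$, $i\neq j$. Therefore
\begin{equation}\label{eq:eta}
\text{the vector fields $\rho\,\partial_\eta$ and the functions $\partial_\eta\Xi$ are smooth up to $\partial X$.}
\end{equation}

\subsection{Symbols and Sobolev spaces}
A function of $(Z,Z')$, defined where $\rho(Z)\asymp\rho(Z')$, is \emph{b-smooth} if it is a smooth function of $\theta(Z')\in X$ and $Z/\rho(Z')$. This is smoothness on the b-double space $X_b^2$ away from its left and right boundaries. We write $\sS^m$ for the smooth functions of $(Z,w)\in\Omega\times\Pi$, or the b-smooth functions of $(Z,Z',w)$, that are symbols of order $m$ in $w$ together with all their derivatives in the base variables. Elements of $\rho^l\sS^m$ are 1-cusp symbols of order $(m,l)$.

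Fix $\chi_0\in C_c^\infty(\R^n)$, equal to $1$ near $0$ and with small support, and put $\chi_{Z'}(Z)=\chi_0((Z-Z')/\rho(Z'))$. If $b\in\sS^0$ is supported over a compact subset of $\Omega$, let $\Op(b)$ have kernel
\begin{equation}\label{eq:Op}
(2\pi)^{-n}J(Z')\int_\Pi\chi_{Z'}(Z)\,e_w(Z)\overline{e_w(Z')}\,b(Z',w)\,dw .
\end{equation}
If $b=\omega(Z')$, this is multiplication by $\omega$. Shrinking the support of $\chi_0$ changes \eqref{eq:Op} by a Schwartz function. Indeed $|\eta(Z)-\eta(Z')|\gtrsim\rho(Z')$ on the support of the change, and we can integrate by parts in $w$.

For $m\in\mathbb N_0$, the space $H_{\oc}^{m,l}$ consists of those $f$ for which $\rho^lf$ lies in $L^2(dZ)$ together with its derivatives of order at most $m$ along 1-cusp vector fields. Other $m$ are obtained by duality and interpolation. (Using the 1-cusp density in place of $dZ$ only shifts $l$ by $1/2$.) The intersection of all these spaces is $\mathcal S(\R^n)$.

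Choose $\omega_\iota\in C^\infty(X)$, each supported in a chart, with $\sum\omega_\iota^2=1$. Choose a dyadic partition $\sum_r\beta_r(\rho)^2=1$, $r=1,2,4,\dots$, with $\rho\asymp r$ on $\supp\beta_r$. For $\alpha=(\iota,r)$ and $w\in\Pi_\iota$ put
\[
\chi_\alpha=(2\pi)^{-n/2}J^{1/2}\omega_\iota\beta_r,\qquad \cB f(\alpha,w)=\ang{f,\chi_\alpha e_w}_{L^2(dZ)} .
\]
Plancherel's theorem in $\eta$ gives
\begin{equation}\label{eq:norm}
\cB^*\cB=\mathrm{Id},\qquad \|f\|^2_{H^{m,l}_{\oc}}\asymp\sum_\alpha\int r^{2l}\ang w^{2m}|\cB f(\alpha,w)|^2\,dw .
\end{equation}
For $m\in\mathbb N_0$ the equivalence follows from the Leibniz rule, and it extends to all $m$ by duality and interpolation.

\subsection{Fourier integral operators}
We use two kinds of kernels. Amplitudes are always supported where $\rho(Z)\asymp\rho(Z')$. A \emph{finite-frequency kernel} is
\begin{equation}\label{eq:I}
\rho(Z')^{(d+3-n)/2}\int_{\R\times\R^d}e^{iv(|Z|^2-|Z'|^2)+i\rho(Z')\varphi(Z,Z',v,\vartheta)}a(Z,Z',v,\vartheta)\,dv\,d\vartheta ,
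\end{equation}
where $\varphi$ is real, $\varphi$ and $a$ are b-smooth, and $a$ is compactly supported in $(v,\vartheta)$ and supported near the front face of $X_b^2$. We require \emph{non-degeneracy}: the differentials $d_{\hat Z,\hat Z',\vartheta}\,\partial_{\vartheta_j}\varphi$ are independent at those points of the front face where $|Z|/|Z'|=1$ and $\partial_\vartheta\varphi=0$.

Put $x=1/|Z|$ and $\sigma=|Z'|/|Z|$. Then the phase in \eqref{eq:I} has the form $v(1-\sigma^2)/x^2+\varphi_1/x$ with $\varphi_1$ smooth, and a product of 1-cusp half-densities is $x^{-1}|dZ\,dZ'|^{1/2}$ up to a smooth factor. So \eqref{eq:I} is an element of $I^0_{\oc-\oc}$ as defined in \cite[Definition 7.1]{HJ}, with $k_0=1$ and $k_1=d$. That definition allows other leading phases. We fix the one belonging to maps which, like $\Cl$, preserve time and energy at base infinity.

A \emph{fibre-infinity kernel} is
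\begin{equation}\label{eq:II}
(2\pi)^{-n}J(Z')\int_\Pi e_w(Z)\overline{e_w(Z')}\,e^{i\phi(Z,w)}a(Z,Z',w)\,dw ,
\end{equation}
where $\phi\in\rho\,\sS^m$ is real with $m<1$, and $a\in\sS^0$ is supported where $|w|$ is large and $Z,Z'$ lie in a compact subset of $\Omega$. It is defined by integration by parts in $\eta(Z')$.

\begin{defn}\label{def:FIO}
A \emph{1-cusp Fourier integral operator of order zero} is an operator whose kernel is a finite sum of kernels \eqref{eq:I}, kernels \eqref{eq:II} and a Schwartz function.

It is \emph{associated to} $\Cl$ if, for each term with total phase $\Upsilon$, the map $\Cl$ sends $(Z',\partial_{Z'}\Upsilon)$ to $(Z,-\partial_Z\Upsilon)$ at every stationary point in the support of the amplitude.

It is \emph{elliptic} at a boundary point $\mathsf q$ of the compactified phase space if the sum can be arranged so that the covectors $(Z',\partial_{Z'}\Upsilon)$ near $\mathsf q$ arise from one term only, each from one stationary point, and the amplitude is bounded away from zero at those points.
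\end{defn}

\section{Classical and quantum scattering}\label{sec:scatt}

\subsection{The modifier}
Let $\sA^m$ consist of the smooth functions $F(\lambda,\theta)$ on $\R\times X$ with $|\partial_\lambda^j\partial_\theta^\alpha F|\le C_{j\alpha}\ang\lambda^{m-j}$. Write $k=\rho^2\tilde k(t,z,\theta)$. Then $\tilde k\in C^\infty(X;S^{-\mu})$. Put $\delta=(N_0+1)\mu-1$, so that $0<\delta<\mu\le1+\delta$.

\begin{lmm}\label{lem:mod}
There are $F\in\sA^{1-\mu}$ and $E\in\sA^{-1-\delta}$, with $F=0$ if $\mu>1$, such that
\[
\psi(t,Z)=\rho F(\rho t,\theta),\qquad k(t,\nabla\Psi,Z)-\partial_t\psi=\rho^2E(\rho t,\theta).
\]
\end{lmm}

\begin{proof}
If $\psi_j=\rho F_j(\rho t,\theta)$, then $\nabla\psi_j=(\mathcal DF_j)(\rho t,\theta)$, where $\mathcal D=(\nabla\rho)(1+\lambda\partial_\lambda)+\rho\nabla_Z$ preserves each $\sA^m$. So \eqref{eq:mod} reads
\[
\partial_\lambda F_{j+1}=\tilde k\big(\lambda\theta+(0,\mathcal DF_j),\theta\big),\qquad F_{j+1}|_{\lambda=0}=0,\qquad F_0=0 .
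\]
We claim that $\partial_\lambda(F_{j+1}-F_j)\in\sA^{-(j+1)\mu}$ for $0\le j\le N_0$. This is clear for $j=0$. Suppose it holds for all indices below $j$. As $j\mu<1$, integration gives $F_j-F_{j-1}\in\sA^{1-j\mu}$ and $F_j,F_{j-1}\in\sA^{1-\mu}$. For large $|\lambda|$, the segment joining the two arguments of $\tilde k$ therefore lies at distance $\asymp|\lambda|$ from the origin. The fundamental theorem of calculus gives the order $(-1-\mu)+(1-j\mu)$, which proves the claim. Take $F=F_{N_0}$ and $E=\partial_\lambda(F_{N_0+1}-F_{N_0})$.
\end{proof}

In particular, for bounded $Z$ all $Z$-derivatives of $\Psi$ are $O(\ang t)$, and for each $v\in\R$
\begin{equation}\label{eq:shift}
\Psi(t,Z)-\Psi(t-v,Z)\longrightarrow v|Z|^2\quad\text{in }C^\infty_{\rm loc}\text{ as }t\to\pm\infty .
\end{equation}

\subsection{The classical scattering map}\label{sec:classical}
In the variables $Z=\zeta$ and $x=z-\nabla\Psi(t,\zeta)$, the flow of $p$ is generated by
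\[
q(t,x,Z)=k(t,x+\nabla\Psi,Z)-\partial_t\psi=k(t,x+\nabla\Psi,Z)-k(t,\nabla\Psi,Z)+\rho^2E .
\]
For bounded $Z$, all $(x,Z)$-derivatives of $q$ are $O(\ang t^{-1-\delta}\ang x)$. Along a trajectory $|\dot p|\le C\ang t^{-1-\mu}(1+|p|)$, so $Z$ is bounded. By Gronwall's inequality $x$ is bounded too, and $(Z,x)$ has limits $(Z_\pm,x_\pm)$ as $t\to\pm\infty$. Since the vector field is integrable in $t$ with values in $C^\infty_{\rm loc}$, either limit may be prescribed, and the trajectory depends smoothly on it. We define
\[
\Cl(Z_-,x_-)=(Z_+,x_+).
\]
The action $\mathsf T(Z_-,x_-)=\int_\R(x\cdot\dot Z+q)\,dt$ satisfies $d\mathsf T=x_+\cdot dZ_+-x_-\cdot dZ_-$ by Hamilton's equations. For $w=(v,y)$ and $x_-=y-2vZ_-$, the function
\begin{equation}\label{eq:G}
G(w,Z_-)=w\cdot\Xi(Z_-)+\mathsf T(Z_-,x_-)\qquad\text{satisfies}\qquad dG=\Xi(Z_-)\cdot dw+x_+\cdot dZ_+ .
\end{equation}

\subsection{Existence of asymptotic data}
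Write $P=D_t+|D|^2+K(t)$ with $K(t)=(k+k')(t,z,D)$, placing coefficients on the left. Here $k'$ is a polynomial of degree one in $\zeta$ with coefficients in $S^{-\nu}$. Let $U(t,t')$ be the propagator of $P$.

Let $P^\sharp$ be obtained from $P$ by replacing $V$ with $\bar V-\frac i2\partial_t\log\det g$. It satisfies \eqref{eq:hyp} and has the same $k$. If $Pu=0$ and $P^\sharp u^\sharp=0$, then $\ang{u(t),u^\sharp(t)}_{L^2(g(t))}$ is constant.

The operators $U(t,t')$ are bounded on each Sobolev space $H^l(\R^n_z)$, uniformly in $t,t'\in\R$. To see this, put $\Lambda=(1+\Delta_{g(t)})^j$ with $j\in\mathbb N_0$. For a solution $u$,
\[
(D_t+\Delta_g+\Re V)\Lambda u=\big([D_t+\Re V,\Lambda]-i\Lambda\Im V\big)u .
\]
The operator on the right has order $2j$ and coefficients $O(\ang t^{-\nu})$, and also $\partial_t\log\det g=O(\ang t^{-\nu})$. Gronwall's inequality for $\|\Lambda u\|_{L^2(g(t))}$ gives the case $l=2j$. Duality with $P^\sharp$ and interpolation give the rest.

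Set $W(t,t')=e^{i\Psi(t)}\cF U(t,t')\cF^{-1}e^{-i\Psi(t')}$. It solves $(D_t+Q)W=0$, where
\[
Q(t)=e^{i\Psi}\cF K(t)\cF^{-1}e^{-i\Psi}-\partial_t\psi .
\]

\begin{prop}\label{prop:exist}
The family $W(t,t')$ extends strongly continuously to $t,t'\in[-\infty,\infty]$. It is uniformly bounded on $\rho^{-l}L^2$ for each $l$. The operator $S=W(\infty,-\infty)$ is invertible, and $S^*=(S^\sharp)^{-1}$, where $S^\sharp$ is the scattering map of $P^\sharp$.
\end{prop}

\begin{proof}
The bounds have just been proved. It suffices to show that $W(0,t)$ and $W(t,0)$ converge strongly. The group law then passes to the limit, as does the pairing with $P^\sharp$, because $g(t)$ tends uniformly to the flat metric. We consider $t\to+\infty$; the other limit is the same.

Take real $\chi,\tilde\chi\in C_c^\infty(\R^n_Z)$ with $\tilde\chi=1$ near $\supp\chi$, and put $\tilde Q=\tilde\chi Q\tilde\chi$. The operators $K-K^*$ and $[K,\chi(D)]$ involve only $k'$ and derivatives of the coefficients of $k$. Hence
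\begin{equation}\label{eq:comm}
\|\tilde Q-\tilde Q^*\|+\|[Q,\chi]\|\le C\ang t^{-\nu}.
\end{equation}
Write $\Psi(t,Z)-\Psi(t,Z')=(Z-Z')\cdot\Gamma$, where $\Gamma$ is the average of $\nabla\Psi$ over the segment from $Z'$ to $Z$. Substituting $z=x+\Gamma$, we find that $\tilde Q$ has kernel $(2\pi)^{-n}\tilde\chi(Z)\tilde\chi(Z')\int e^{-ix\cdot(Z-Z')}a\,dx$ with
\[
a=k(t,x+\Gamma,Z')-k(t,\Gamma,Z')+k'(t,x+\Gamma,Z')+\rho^2E .
\]
Here we used that an amplitude independent of $x$ may be replaced by its restriction to $Z=Z'$. Thus $a=a_0+\sum x_ja_j$, where all $(x,Z,Z')$-derivatives of each $a_j$ are $O(\ang t^{-1-\delta'})$, with $\delta'=\min(\delta,\nu-1)$. Integration by parts in $Z'$ and the Calder\'on--Vaillancourt theorem give
\begin{equation}\label{eq:CV}
\|\tilde Qf\|+\|[\partial_Z,\tilde Q]f\|\le C\ang t^{-1-\delta'}\|f\|_{H^1(\R^n_Z)} .
\end{equation}

If $f\in C_c^\infty$ and $\chi=1$ on $\supp f$, then $Qf=\tilde Qf+(1-\tilde\chi)[Q,\chi]f$ has integrable norm. So $W(0,t)f$ converges.

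By \eqref{eq:comm} and \eqref{eq:CV}, the propagator $\tilde W$ of $D_t+\tilde Q$ is uniformly bounded on $L^2$ and on $H^1$. By \eqref{eq:CV} again, it converges strongly as $t\to\infty$. For $f(t)=W(t,0)f$ we have $(D_t+\tilde Q)\chi f(t)=\tilde\chi[Q,\chi]f(t)$, so
\[
\|\chi f(t)-\tilde W(t,T)\chi f(T)\|\le CT^{1-\nu}\|f\|,\qquad t\ge T\ge1 .
\]
Hence $\chi f(t)$ is Cauchy. If $f\in\rho^{-1}L^2$ and $\chi=1$ on a large ball, then $(1-\chi)f(t)$ is uniformly small. So $f(t)$ converges for a dense set of $f$, and therefore for all $f$.
\end{proof}

\section{The rescaled equation}\label{sec:resc}

\subsection{Rescaling}
Fix $w=(v,y)$, and let $W^v$ and $Q^v$ be defined like $W$ and $Q$, with $\Psi(t-v,Z)$ in place of $\Psi(t,Z)$. By \eqref{eq:shift},
\begin{equation}\label{eq:Sv}
S(\chi e_w)=e^{iv|Z|^2}W^v(\infty,-\infty)\big(\chi e^{-iy\cdot Z}\big).
\end{equation}
Given a frequency scale $r\ge1$ and a length scale $L\ge1$, put
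\[
t=v+Ls/r,\qquad Z=r\xi,\qquad \bar w=(\bar v,Y)=w/L,\qquad \eps=1/r,\qquad h=\eps/L .
\]
Then $\bar\rho:=\rho(Z)/r=|(\eps,2\xi)|$ and $\theta=(\eps,2\xi)/\bar\rho$. From now on we use $s$ as the time variable in $W^v$. The equation becomes $(hD_s+r^{-2}Q^v)f=0$, and the modifier becomes
\[
\Psi_L(s,\xi):=h\Psi(t-v,Z)=s|\xi|^2+L^{-1}\bar\rho\,F(Ls\bar\rho,\theta).
\]
Let $\gamma_0=(\eps s,\nabla_\xi\Psi_L)$ and $\gamma=\bar w+\gamma_0$. By Lemma~\ref{lem:mod}, the rescaled classical Hamiltonian is
\begin{align}
q_L(s,Y,\xi)&=\bar\rho^2\big[\tilde k(L\gamma,\theta)-\partial_\lambda F(Ls\bar\rho,\theta)\big]\label{eq:q1}\\
&=\bar\rho^2\big[\tilde k(L\gamma,\theta)-\tilde k(L\gamma_0,\theta)+E(Ls\bar\rho,\theta)\big].\label{eq:q2}
\end{align}
It depends on the parameters $\bar v$ and $\eps$, and is smooth up to $\eps=0$ wherever $\bar\rho\ne0$.

Suppose $\eps>0$, and let an orbit of $q_L$ have limits $(Y,\xi_-)$ and $(Y_+,\xi_+)$. By \eqref{eq:shift}, it is the trajectory of Section~\ref{sec:classical} with
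\begin{equation}\label{eq:dict}
Z_\pm=r\xi_\pm,\qquad x_-=y-2vZ_-,\qquad x_+=LY_+-2vZ_+ .
\end{equation}
Translating the modifier adds the total time derivative of $\Psi(t,Z)-\Psi(t-v,Z)$ to the integrand of the action. Hence
\begin{equation}\label{eq:action}
\frac1h\Big(Y\cdot\xi_-+\int_\R\big(Y(s)\cdot\dot\xi(s)+q_L\big)\,ds\Big)-v|Z_+|^2=G(w,Z_-).
\end{equation}

Let $\cK$ be a compact set of points $(\bar w,\eps,\xi)$ with $0\le\eps\le1$ and $\bar\rho\neq0$. We consider two cases:
\begin{enumerate}
\item[(A)] $L=1$;
\item[(B)] $\bar w\notin\R\theta$ on $\cK$, and $L\ge L_0$, where $L_0$ is sufficiently large depending on $\cK$.
\end{enumerate}

\begin{lmm}\label{lem:q}
In either case there are functions $\kappa_L(s)$ with $\int_\R\kappa_L\,ds\le CL^{-\mu}$ such that, on a fixed neighbourhood of $\cK$,
\[
\ang{L\gamma}\asymp L\ang s,\qquad |\partial^\alpha_{\bar w,\eps,\xi}\,q_L|\le C_\alpha\kappa_L(s).
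\]
The constants do not depend on $L$.
\end{lmm}

\begin{proof}
We have $\gamma=\bar w+s(\eps,2\xi)+O(L^{-\mu}\ang s^{1-\mu})$, and all derivatives of $\gamma$ in $(\bar w,\eps,\xi)$ are $O(\ang s)$. In case (B), $|\bar w+s(\eps,2\xi)|\ge c\ang s$, which gives the first assertion. In case (A) that assertion only concerns large $|s|$, where it is clear.

Choose $s_0$ so that for $|s|\ge s_0$ the segment from $\gamma_0$ to $\gamma$ lies at distance $\asymp|s|$ from the origin. For these $s$, \eqref{eq:q2} bounds $q_L$ and its derivatives by
\[
CL(L|s|)^{-1-\mu}+C(L|s|)^{-1-\delta}\le CL^{-\mu}|s|^{-1-\delta}.
\]
For $|s|\le s_0$ use \eqref{eq:q1}. The first term and its derivatives are $O(L^{-\mu})$. The second term vanishes if $\mu>1$. If $\mu<1$, it and its derivatives are $O(\ang{Ls}^{-\mu})$, whose integral over $|s|\le s_0$ is $O(L^{-\mu})$.
\end{proof}

\subsection{The WKB construction}

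\begin{prop}\label{prop:WKB}
In cases {\rm(A)} and {\rm(B)} there is $c_0=c_0(\cK)>0$ with the following property. Let $-\infty\le s_1<s_2\le\infty$ satisfy $\kappa:=\int_{s_1}^{s_2}\kappa_L\le c_0$. Let $\chi(\xi)$ range over a bounded subset of $C_c^\infty$, with $(\bar w,\eps,\xi)\in\cK$ for $\xi\in\supp\chi$. Then, uniformly in all parameters,
\[
W^v(s_2,s_1)\big(\chi e^{-iY\cdot\xi/h}\big)=A\,e^{-i\Phi/h}+O_{L^2}(h^\infty).
\]
The functions $\Phi$ and $A$ are smooth in $(\bar w,\eps,\xi)$ up to $\eps=0$, and in any further parameters on which $\chi$ depends smoothly. They have the following properties.
\begin{enumerate}
\item[(a)] If the orbit through $(Y,\xi_1)$ at time $s_1$ reaches $(Y_2,\xi)$ at time $s_2$, then
\[
\Phi=Y\cdot\xi_1+\int_{s_1}^{s_2}\big(Y(s)\cdot\dot\xi(s)+q_L\big)ds,\qquad \partial_Y\Phi=\xi_1,\qquad\partial_\xi\Phi=Y_2,
\]
and $\partial_Y\partial_\xi\Phi$ is invertible.
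\item[(b)] $\Phi-Y\cdot\xi=O(\kappa)$ and $A-\chi=O(L^{1-\nu})$, with all derivatives.
\item[(c)] $A$ is supported where $\xi_1\in\supp\chi$. At $\eps=0$ it equals $\chi(\xi_1)$ times a nowhere vanishing function.
\end{enumerate}
The same holds for propagation backwards in time.
\end{prop}

\begin{proof}
\emph{The phase.} Multiply $q_L$ by a cutoff which equals $1$ near $\cK$ and is supported in the neighbourhood of Lemma~\ref{lem:q}. Its flow differs from the identity by $O(\kappa)$, with all derivatives in the data and parameters. If $c_0$ is small, orbits starting in $\cK$ do not see the cutoff, and $\xi_1\mapsto\xi(s)$ is a diffeomorphism of $\R^n$ for each $Y$ and $s\in[s_1,s_2]$. The method of characteristics therefore solves
\begin{equation}\label{eq:HJ}
\partial_s\Phi=q_L(s,\nabla_\xi\Phi,\xi),\qquad\Phi|_{s=s_1}=Y\cdot\xi .
\end{equation}
This gives (a) and the first half of (b).

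\emph{The expansion.} We use the following case of stationary phase \cite[Section 7.7]{Ho}. Let $b$ have bounded derivatives, let $\Theta$ be real, and let $A\in C_c^\infty$. Then for $0<\hbar\le1$,
\begin{equation}\label{eq:sp}
b(i\hbar\partial_\xi)\big(e^{-i\Theta/\hbar}A\big)=e^{-i\Theta/\hbar}\sum_{j<N}\hbar^j\mathcal M_jA+O_{L^2}(\hbar^N).
\end{equation}
Here $\mathcal M_0=b(\nabla\Theta)$ and $\mathcal M_1=i\nabla b\cdot\nabla+\frac i2\operatorname{tr}(b''\Theta'')$. Each $\mathcal M_j$ is a differential operator whose coefficients are linear in the derivatives of $b$ at $\nabla\Theta$ and polynomial in the derivatives of $\Theta$. The remainder is uniform when $b,\Theta,A$ lie in bounded sets. It is enough that $b$ be bounded everywhere and have bounded derivatives within a fixed distance of $\nabla\Theta(\supp A)$. Indeed, the inverse $\hbar$-Fourier transform of $e^{-i\Theta/\hbar}A$ is $O(\hbar^\infty)$ in $L^2$ outside such a neighbourhood.

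The operator $r^{-2}\cF K\cF^{-1}$ is a sum of terms $a(t,iLh\partial_\xi)\,\eps^{2-|\beta|}\xi^\beta$. For the terms coming from $k$ we have $a\in S^{-\mu}$. For those coming from $k'$ we have $a\in S^{-\nu}$ and $\eps^{2-|\beta|}=hL\eps^{1-|\beta|}$ with $|\beta|\le1$. Apply \eqref{eq:sp} to each term, with amplitude $\xi^\beta A$ and
\[
\hbar=h/\ang s,\qquad\Theta=(\Psi_L+\Phi)/\ang s,\qquad b(Y')=a\big(L(\bar v+\eps s),L\ang sY'\big).
\]
The derivatives of $\Theta$ are bounded uniformly in $s$. By Lemma~\ref{lem:q}, within a fixed distance of $\nabla\Theta(\supp A)$ all derivatives of $b$, including those in $\bar v$ and $\eps$, are $O((L\ang s)^{-\mu})$ or $O((L\ang s)^{-\nu})$ respectively.

The terms of order $h^0$, together with the contribution of $\partial_t\psi$, add up to $q_L(s,\nabla\Phi,\xi)$. They cancel against $\partial_s\Phi$ by \eqref{eq:HJ}. For $N\ge\nu$ we obtain
\begin{multline*}
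e^{i\Phi/h}(hD_s+r^{-2}Q^v)\big(e^{-i\Phi/h}A\big)\\
=-ih\big(\partial_s-\partial_Yq_L\cdot\nabla_\xi+c\big)A+\sum_{2\le j<N}h^j\mathcal L_jA+O_{L^2}\big(h^N\ang s^{-\nu}\big).
\end{multline*}
Every remaining term from $k$ carries a factor $\hbar=h/\ang s$, and every term from $k'$ carries a factor $hL$. So $c$ and the coefficients of the differential operators $\mathcal L_j$ are, with all derivatives in $(\bar w,\eps,\xi)$,
\[
O\big(L^{-\mu}\ang s^{-1-\mu}+L^{1-\nu}\ang s^{-\nu}\big)=O\big(L^{1-\nu}\ang s^{-\nu}\big).
\]

\emph{The amplitude.} Solve the transport equations for $\sum h^jA_j$ along the orbits, with $A_0=\chi$ and $A_j=0$ for $j\ge1$ at $s=s_1$. The coefficients are integrable in $s$. Hence the $A_j$ exist on all of $[s_1,s_2]$, have limits in $C^\infty$ at infinite endpoints, and are supported on the orbits issuing from $\supp\chi$. Moreover $A_0-\chi$ and the $A_j$, $j\ge1$, are $O(L^{1-\nu})$ in $C^\infty$, and $A_0$ is $\chi(\xi_1)$ times an exponential.

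Truncating the series gives an approximate solution with error $O(h^N\ang s^{-\nu})$. By Duhamel's formula and Proposition~\ref{prop:exist}, it differs from the exact solution by $O(h^{N-1})$, also at $s=\pm\infty$. Finally, Borel-sum the series at $s=s_2$, treating $h\in[0,1]$ as an independent variable, and then substitute $h=\eps/L$. This gives a smooth $A$ satisfying (b) and (c). The direction of time played no role.
\end{proof}

\section{The scattering map near fibre-infinity}\label{sec:inf}

\subsection{Solutions focused far from the origin}

\begin{prop}\label{prop:inf}
Fix a chart $(\Omega,\Pi)$ and a compact set of $(\eps,\xi)$ on which $\bar\rho\ne0$ and $\theta\in\Omega$. Let $\chi$ range over a bounded subset of $C_c^\infty$ and be supported in this set. There are $L_0$ and a real $\phi\in\rho\,\sS^{1-\mu}$, independent of $r$ and $\chi$, such that for $w\in\Pi$ with $|w|\ge L_0$
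\begin{equation}\label{eq:inf}
S\big(\chi(Z/r)e_w\big)=a\,e^{i\phi(Z,w)}e_w+O_{L^2}\big((r|w|)^{-\infty}\big).
\end{equation}
The amplitude $a$ is supported within $O(|w|^{-\mu})$ of $\supp\chi$. The difference $a-\chi$ is a symbol of order $1-\nu$ in $w$, smooth in $(\eps,\xi)$ and in any parameters of $\chi$. The phase satisfies
\begin{equation}\label{eq:gen}
w\cdot\Xi(Z)-\phi(Z,w)=G(w,Z_-),
\end{equation}
where $Z_-$ is the unique point near $Z$, on the scale $\rho(Z)$, for which $Z_+=Z$. The analogue of \eqref{eq:inf} holds for $S^{-1}$.
\end{prop}

\begin{proof}
Take a dyadic $L$ with $1/2\le|\bar w|\le2$. Since $\Pi$ is transversal to $\theta$, we are in case (B). For large $L$, Proposition~\ref{prop:WKB} applies on the whole time axis. Together with \eqref{eq:Sv} it gives \eqref{eq:inf}, with $\phi=-rL(\Phi-Y\cdot\xi)$. Equation \eqref{eq:action} gives \eqref{eq:gen}. Here $|Z-Z_-|\le Cr|w|^{-\mu}$, and $Z_-\mapsto Z_+$ is injective on the ball of radius $cr$ about $Z$. So $\phi$ does not depend on the choice of $r$ or $L$.

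Now choose $r=\rho(Z)$, so that $(\eps,2\xi)=\theta$. Then $\phi/\rho=-L(\Phi-Y\cdot\xi)$ is $O(L^{1-\mu})$, with all derivatives in $\theta$ and $w/L$. That is, $\phi\in\rho\,\sS^{1-\mu}$. The amplitudes for different $L$ are patched by a dyadic partition of unity in $w$.
\end{proof}

By \eqref{eq:G} and \eqref{eq:gen}, in the coordinates $(\eta,w)$ the map $\Cl$ is given for large $|w_-|$ by
\begin{equation}\label{eq:Clinf}
\eta_-=\eta_+-\partial_w\phi(\eta_+,w_-),\qquad w_+=w_--\partial_\eta\phi(\eta_+,w_-).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:bdd}}
Put $\mathsf M=\cB S\cB^*$. Since $\cB S=\mathsf M\cB$, it suffices by \eqref{eq:norm} to bound $\mathsf M$ on the $L^2$ spaces with weights $r^l\ang w^m$. For $m=0$ this follows from Proposition~\ref{prop:exist}. The kernel of $\mathsf M$ is $\ang{S\chi_\alpha e_w,\chi_{\alpha'}e_{w'}}$. We claim that, for some $C_0$ and all $N$,
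\begin{equation}\label{eq:off}
|\ang{S\chi_\alpha e_w,\chi_{\alpha'}e_{w'}}|\le C_N\big(rr'\ang w\ang{w'}\big)^{-N}\qquad\text{if }\ \ang w/\ang{w'}\notin[C_0^{-1},C_0].
\end{equation}

Suppose that $\ang w>C_0\ang{w'}$, and apply Proposition~\ref{prop:inf} to $r^{-1/2}\chi_\alpha$. The main term contributes only if $r'\asymp r$. It then gives an oscillatory integral with phase $w\cdot\eta-w'\cdot\Xi-\phi$. By \eqref{eq:eta}, the $\eta$-gradient of this phase is $w+O(|w'|+|w|^{1-\mu})$, which has size $\asymp|w|$ when $C_0$ is large. Repeated application of $r\partial_\eta$ preserves the bounds on this gradient and on the amplitude. Each integration by parts therefore gains $(r|w|)^{-1}$.

Including the remainder in \eqref{eq:inf}, the left side of \eqref{eq:off} is at most $C_N(r')^C(r|w|)^{-N}$, with $C$ depending only on $n$. It is also at most $C_N(rr')^C(r/r')^N$, by the boundedness of $S$ on $\rho^{-N}L^2$. A weighted geometric mean of these two bounds gives \eqref{eq:off}. If instead $\ang{w'}>C_0\ang w$, use the same argument for $S^*=(S^\sharp)^{-1}$.

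Now write $\mathsf M=\sum1_{L'}\mathsf M1_L$, where $1_L$ is the indicator function of $L\le\ang w<2L$ and $L,L'$ are dyadic. The part of the sum with $L'/L$ in a fixed bounded range is bounded for every weight, by the case $m=0$ and the disjointness of the shells. The rest is Hilbert--Schmidt for every weight, by \eqref{eq:off}. So $S$ is bounded on $H^{m,l}_{\oc}$. The same holds for $S^\sharp$, and by duality for $S^{-1}=(S^\sharp)^*$.\qed

\section{The scattering map at finite frequency}\label{sec:fin}

In this section $L=1$, so that $h=\eps$ and $\bar w=w$.

\subsection{Geodesics and trapped rays}
At $\eps=0$ the flow of $q_1$ is the geodesic flow of $g(v)$, written in the variables $\xi$ and $Y=z-\nabla\Psi_1(s,\xi)$. By Lemma~\ref{lem:q}, each $(y,\xi_-)$ with $\xi_-\ne0$ is the limit at $s=-\infty$ of exactly one orbit. Since $\partial_s\Psi_1\to|\xi|^2$ in $C^\infty_{\rm loc}$,
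\begin{equation}\label{eq:delay}
\text{replacing $z(s)$ by $z(s-T)$ changes the limits $Y_\pm$ by $-2T\xi_\pm$.}
\end{equation}
Thus a ray $w+\R(0,\xi_-)$ determines a geodesic of $g(v)$ up to parametrization. This is the geodesic referred to in the definition of a trapped ray.

\begin{lmm}\label{lem:esc}
If a geodesic of $g(v)$ is unbounded as $s\to+\infty$, then $(Y(s),\xi(s))$ has a limit $(Y_+,\xi_+)$, and $|\xi_+|^2$ is the energy of the geodesic. For nearby data and parameters, including small $\eps\ge0$, the orbits remain in a compact subset of $\{\xi\neq0\}$ and depend smoothly on the data and parameters up to $s=+\infty$. The same holds at $s=-\infty$.
\end{lmm}

\begin{proof}
At fixed energy $\ddot z=O(\ang z^{-1-\mu})$. So there are $R,c>0$ such that
\begin{equation}\label{eq:convex}
\frac{d^2}{ds^2}|z|^2\ge c\qquad\text{when }|z|\ge R .
\end{equation}
An unbounded geodesic therefore has $|z|\gtrsim s$ eventually. Then $\dot\xi=O(s^{-1-\mu})$, so $\xi\to\xi_+$, with $|\xi_+|^2$ equal to the energy. Also $\dot z=2\xi_++o(1)$, whence $Y=o(s)$. In this region \eqref{eq:q2} gives $|\dot Y|\le Cs^{-1-\delta}\ang Y$. Thus $Y$ is bounded and converges.

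The closure of the half-orbit is now compact. Near it, by Lemma~\ref{lem:q}, the vector field is integrable in $s$ with values in $C^\infty$. The remaining assertions are smooth dependence for ordinary differential equations.
\end{proof}

Hence the set of trapped rays is closed. It is also bounded, since in case (B) all orbits converge. Let $\theta_-=(\eps,2\xi_-)$. By \eqref{eq:dict}, $\Cl$ sends the line $(v,y)+\R\theta_-$ to the line $(v,Y_+)+\R(\eps,2\xi_+)$. So $\Cl$ extends smoothly to every non-trapped point of ${}^{\oc}T^*_{\partial X}X$. If all the $g(t)$ are non-trapping, the same applies to $\Cl^{-1}$, and $\Cl$ is a diffeomorphism of ${}^{\oc}T^*X$.

\subsection{Solutions focused in a bounded region}

\begin{prop}\label{prop:fin}
Every compact set of non-trapped data $(w,\xi_-)$ has a neighbourhood $\mathcal U$ with the following property. Let $r$ be large, and let $\chi$ range over a bounded subset of $C_c^\infty$ with $\{w\}\times\supp\chi\subset\mathcal U$. Then, for some fixed $M$,
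\begin{equation}\label{eq:fin}
S\big(\chi(Z/r)e_w\big)=e^{iv|Z|^2}r^{nM}\int_{\R^{2nM}}e^{-ir\Phi}A\,d\vartheta+O_{L^2}(r^{-\infty}).
\end{equation}
Here $\Phi$ and $A$ are smooth in $(w,\eps,\xi,\vartheta)$ up to $\eps=0$. The phase is real and independent of $\chi$. The amplitude is smooth in any parameters of $\chi$, and has compact support on which $\xi\neq0$.

The differentials $d_{\xi,\vartheta}\,\partial_{\vartheta_j}\Phi$ are independent on the stationary set $\{\partial_\vartheta\Phi=0\}$. Near $\supp A$ this set corresponds bijectively to the orbits with incoming data $(y,\xi_-)$, and $\xi_-$ is a coordinate on it for fixed $(w,\eps)$. At a stationary point in $\supp A$,
\begin{equation}\label{eq:stat}
\xi_-\in\supp\chi,\qquad \xi=\xi_+,\qquad\partial_\xi\Phi=Y_+,\qquad\partial_y\Phi=\xi_-,\qquad r\Phi-v|Z|^2=G(w,Z_-).
\end{equation}
Finally, $A\neq0$ at a stationary point if $\eps=0$ and $\chi(\xi_-)\ne0$.
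\end{prop}

\begin{proof}
By Lemma~\ref{lem:esc}, if $\mathcal U$ and $\eps$ are small then all the orbits in question lie in one compact subset of $\{\xi\ne0\}$. Choose $\beta\in C_c^\infty(\R^n_Y)$ and $\tilde\chi\in C_c^\infty(\R^n_\xi\setminus0)$ such that $\beta=\tilde\chi=1$ near this set. Choose times $-\infty=s_0<\dots<s_{M+1}=\infty$ such that on each $[s_j,s_{j+1}]$ Proposition~\ref{prop:WKB}, case (A), applies for all $Y\in\supp\beta$ and $\xi\in\supp\tilde\chi$. This is possible because $\kappa_1$ is integrable.

Let $\Phi_j(Y,\xi)$ and $A_j(Y,\xi)$ be the resulting phases and amplitudes. We use the initial amplitude $\chi$ when $j=0$, and $\tilde\chi$ when $j\ge1$. Define $f_1=A_0(y,\xi)e^{-i\Phi_0(y,\xi)/h}$ and
\[
f_{j+1}(\xi)=(2\pi h)^{-n}\iint e^{-i(\Phi_j(Y_j,\xi)-Y_j\cdot\xi_j)/h}A_j(Y_j,\xi)\,\beta(Y_j)\,f_j(\xi_j)\,d\xi_j\,dY_j .
\]
By superposition, $f_{j+1}=W^v(s_{j+1},s_j)\,\tilde\chi\,\beta(ih\partial_\xi)f_j+O(h^\infty)$. The function $f_{M+1}$ is an oscillatory integral over $\vartheta=(Y_j,\xi_j)_{j=1}^M$ with phase
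\[
\Phi=\Phi_0(y,\xi_1)+\sum_{j=1}^M\big(\Phi_j(Y_j,\xi_{j+1})-Y_j\cdot\xi_j\big),\qquad\xi_{M+1}=\xi .
\]
With $Y_0=y$, its stationarity conditions are
\begin{equation}\label{eq:broken}
Y_j=\partial_\xi\Phi_{j-1}(Y_{j-1},\xi_j),\qquad\xi_j=\partial_Y\Phi_j(Y_j,\xi_{j+1}),\qquad 1\le j\le M .
\end{equation}
By Proposition~\ref{prop:WKB}(a), they say that the points $(Y_j,\xi_j)$ lie on one orbit. Its incoming data are $y$ and $\xi_-=\partial_Y\Phi_0$, and $\xi_-\in\supp\chi$ on the support of the amplitude.

The same description applies to each $f_j$. Non-stationary phase thus gives $\tilde\chi\,\beta(ih\partial_\xi)f_j=f_j+O(h^\infty)$. By induction and \eqref{eq:Sv}, we obtain \eqref{eq:fin}.

The Jacobian of \eqref{eq:broken} with respect to $(Y_1,\xi_2,Y_2,\dots,Y_M,\xi_{M+1})$ is block triangular, with invertible diagonal blocks. So the differentials are independent, and $\xi_1$, or equivalently $\xi_-$, is a coordinate on the stationary set. The actions of the pieces add, so \eqref{eq:action} gives the last identity in \eqref{eq:stat}. The other assertions follow from Proposition~\ref{prop:WKB}(a) and (c).
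\end{proof}

\section{The scattering map as a Fourier integral operator}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:micro}}
Write $b=b_\infty+b_0+b_c$. Here $b_\infty$ is supported in $|w|\ge L_0$, $b_0$ has bounded support in $w$ and is supported close to $\partial X$, and $b_c$ has compact support in $\R^n\times\Pi$. The kernel of $\Op(b_c)$ is in $C_c^\infty$, so that of $S\Op(b_c)$ is Schwartz by Theorem~\ref{thm:bdd}. For the same reason we are free to shrink the support of $\chi_0$.

For $b_*=b_\infty$ or $b_0$, the kernel of $S\Op(b_*)$ is
\begin{equation}\label{eq:SOp}
(2\pi)^{-n}J(Z')\int_\Pi S(\chi_{Z'}e_w)(Z)\,\overline{e_w(Z')}\,b_*(Z',w)\,dw .
\end{equation}
For $b_\infty$ this is justified by testing against a function of $Z'$ in $C_c^\infty$, since integration by parts in $\eta(Z')$ then gives rapid decay in $w$. Into \eqref{eq:SOp} we insert \eqref{eq:inf} or \eqref{eq:fin}, taking
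\[
r=\rho(Z'),\qquad \xi'=Z'/r,\qquad\chi(\xi)=\chi_0(\xi-\xi').
\]
Since $(\eps,2\xi')=\theta(Z')$, smooth functions of $(\eps,\xi,\xi')$ are b-smooth.

\emph{The remainders.} Let $R(Z,Z',w)$ be $b_*$ times the remainder in \eqref{eq:inf} or \eqref{eq:fin}. Its norm in $L^2(dZ)$ is $O((\rho(Z')\ang w)^{-\infty})$. On the other hand, every Schwartz seminorm in $Z$ of every $Z'$-derivative of $R$ is polynomially bounded in $\rho(Z')\ang w$. For the explicit oscillatory term this is clear, and for $S(\chi_{Z'}e_w)$ it follows from Theorem~\ref{thm:bdd}. By the interpolation inequalities for derivatives, all these seminorms decay rapidly. So $R$ contributes a Schwartz kernel.

\emph{The term $b_\infty$.} The main term is a kernel \eqref{eq:II} with $\phi\in\rho\,\sS^{1-\mu}$ and amplitude in $b_\infty(\chi_{Z'}+\sS^{1-\nu})$. By \eqref{eq:Clinf}, it is associated to $\Cl$. At its stationary points $Z'=Z_-$ and $|Z-Z'|=O(\rho|w|^{-\mu})$, so $\chi_{Z'}(Z)=1$ for large $|w|$. Hence it is elliptic at fibre-infinity wherever $b$ is.

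\emph{The term $b_0$.} This occurs only in charts meeting $\partial X$; say $\Pi=\{y_n=0\}$. After shrinking the supports of $b_0$ and $\chi_0$, Proposition~\ref{prop:fin} applies. The main term has phase
\[
\Upsilon=v(|Z|^2-|Z'|^2)+r\varphi,\qquad\varphi=y\cdot\xi'-\Phi ,
\]
and the integration variables other than $v$ are $(y_1,\dots,y_{n-1},\vartheta)$. Their number is $d=n-1+2nM$. The prefactor $Jr^{nM}$ is a smooth positive multiple of $r^{nM+1}=r^{(d+3-n)/2}$. So the main term has the form \eqref{eq:I}.

We check non-degeneracy. Set $\eps=0$ and fix $w$. On $\{\partial_\vartheta\Phi=0\}$ we have $|\xi|=|\xi_-|$ by conservation of energy, and $\xi_-$ is a coordinate. So $d|\xi|$ does not vanish on this set, and the differentials $d_{\hat Z,\vartheta}\,\partial_{\vartheta_j}\Phi$ are independent even with $|\xi|$ held fixed. They do not involve $d\hat Z'$. The remaining derivatives are $\partial_{y_i}\varphi=\xi'_i-\partial_{y_i}\Phi$ for $i<n$, and the $\xi_i'$ with $i<n$ are coordinates for $\hat Z'$. This proves non-degeneracy.

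Next we identify the canonical relation. Regard $r$ as an independent variable, and put $\mathcal G=r\Phi-v|Z|^2$. The set $\{\partial_\vartheta\Phi=0\}$ has coordinates $(w,r,Z_-)$. On it $\mathcal G=G$ and $\partial_Z\mathcal G=x_+$, by \eqref{eq:stat} and \eqref{eq:dict}. Comparison with \eqref{eq:G} then gives $\partial_w\mathcal G=\Xi(Z_-)$ and $\partial_r\mathcal G=0$. Now $\Upsilon=w\cdot\Xi(Z')-\mathcal G$. Stationarity in $w\in\Pi$ means that $\eta(Z')=\eta(Z_-)$, that is, $Z'=Z_-$. There $\partial_{Z'}\Upsilon=x_-$ and $-\partial_Z\Upsilon=x_+$. So the term is associated to $\Cl$.

At $\eps=0$ the stationarity conditions give $|\xi_-|=|\xi|=|\xi'|$ and $\xi_{-,i}=\xi'_i$ for $i<n$, so again $\xi_-=\xi'$. By Proposition~\ref{prop:fin}, the amplitude there is a nonzero multiple of $b_0$. Given a point of finite frequency over $\partial X$, we can choose the decomposition so that $b=b_0$ near it. This proves ellipticity.\qed

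\subsection{Proof of the main theorem}
Assume (i). Write $\mathrm{Id}=\sum\Op(\omega_\iota^2)$ and apply Theorem~\ref{thm:micro} to each term. This gives (ii), with the stated phase and amplitude near fibre-infinity. For ellipticity at a given point, choose the partition so that one $\omega_\iota$ equals $1$ near its base point. The extension of $\Cl$ was established after Lemma~\ref{lem:esc}.

For the converse, suppose that (ii) holds and that some $g(v)$ is trapping. Then $n\ge2$. We show that $g(v)$ has arbitrarily long time delays, and that (ii) forbids this.

\emph{Unbounded delay.} Consider the energy surface $\{\sum g^{ij}\xi_i\xi_j=1/4\}$, which is connected. By \eqref{eq:convex}, the points whose geodesics escape in both directions form a nonempty open subset. By assumption this subset is proper, so it has a boundary point. Again by \eqref{eq:convex}, the geodesic through that point stays in $\{|z|\le R\}$ for a half-line of times. Hence there are geodesics, escaping in both directions, which lie in $\{|z|\le R+1\}$ exactly for $s\in[0,T_j]$, with $T_j\to\infty$.

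The weakly inward covectors over $\{|z|=R+1\}$ form a compact set, and all of them escape backwards. By Lemma~\ref{lem:esc}, the incoming data $(y_j,\xi_j)$ of our geodesics are therefore bounded, with $|\xi_j|=1/2$. The same reasoning at the exit, together with \eqref{eq:delay}, gives outgoing data $Y_{+,j}=-2T_j\xi_{+,j}+O(1)$. So $|Y_{+,j}|\to\infty$.

Fix $j$ and put $w=(v,y_j)$. Let $f_r=\chi(Z/r)e_w$, where $\chi\not\equiv0$ is supported close to $\xi_j$. Let $u_r(Y)$ be the inverse $r^{-1}$-Fourier transform in $\xi$ of $e^{-iv|Z|^2}Sf_r$. By Proposition~\ref{prop:fin} and non-stationary phase,
\begin{equation}\label{eq:loc1}
\|u_r\|_{L^2(|Y-Y_{+,j}|\ge1)}=O(r^{-\infty}).
\end{equation}

\emph{Bounded delay.} We claim that (ii) gives a constant $C_1$, independent of $j$ and $\chi$, such that
\begin{equation}\label{eq:loc2}
\|u_r\|_{L^2(|Y|\ge C_1)}=O(r^{-\infty}).
\end{equation}
A Schwartz kernel contributes $O(r^{-\infty})$. Next apply a kernel \eqref{eq:II}, with integration variable $w''$, to $f_r$. The part of the phase depending on $Z'$ is $w''\cdot\eta(Z')-w\cdot\Xi(Z')$. By \eqref{eq:eta} and integration by parts, the region $|w''|\ge C$ contributes $O(r^{-\infty})$. Here $C$ is independent of $j$, because $w$ is bounded. What remains has the form \eqref{eq:I}.

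Finally apply a kernel \eqref{eq:I}, with integration variable $v''$, to $f_r$, and multiply by $e^{-iv|Z|^2}$. With $Z=r\xi$ and $Z'=r\xi'$, the phase is
\[
r^2(v''-v)(|\xi|^2-|\xi'|^2)+r\tilde\varphi ,
\]
where $\tilde\varphi$ is bounded in $C^\infty$, uniformly in $r$ and $j$. Since $|\xi'|\asymp1$, integration by parts in $\xi'$ removes the region $|v''-v|\ge C/r$. On the remaining region the phase is $r$ times a function whose $\xi$-derivatives are bounded independently of $j$. Integration by parts in $\xi$ gives \eqref{eq:loc2}.

Choose $j$ with $|Y_{+,j}|>C_1+1$. Then \eqref{eq:loc1} and \eqref{eq:loc2} give $\|Sf_r\|=O(r^{-\infty})$. This is impossible, since $S$ is invertible and $\|f_r\|\asymp r^{n/2}$.\qed

\subsection{Special cases and sharpness}\label{sec:remarks}

\begin{remark}
Suppose that the perturbation has compact support, and take $\mu>1$. For large $|w|$ the rays in Proposition~\ref{prop:inf} miss the support, so $\phi=0$ and $a=\chi$. Thus $S\Op(b_\infty)-\Op(b_\infty)$ has Schwartz kernel, and the other terms lie in $I^0_{\oc-\oc}$. This recovers \cite[Theorem 1.1]{HJ}. Our $\Cl$ includes the effect of $\Re V$, whereas the classical map in \cite{HJ} depends only on $g$. The difference changes $\varphi$ in \eqref{eq:I} by $\eps^2$ times a smooth function, and can be absorbed in the amplitude.
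\end{remark}

\begin{remark}
In case (B), equation \eqref{eq:HJ} gives $\Phi-Y\cdot\xi=\int q_L(s,Y,\xi)\,ds+O(L^{-2\mu})$, with all derivatives. For $\mu>1$ this says that $\phi$ is, to leading order, a spacetime X-ray transform:
\[
\phi(Z,w)\equiv-\int_\R k\big(w+t(1,2Z),Z\big)\,dt\pmod{\rho\,\sS^{1-2\mu}}.
\]
For $g^{ij}=(1+\ang{t,z}^{-\mu})\delta^{ij}$ and $V=0$, the integral equals $c_\mu|Z|^2\rho^{-1}\ang\ell^{1-\mu}$, where $c_\mu>0$ and $\ell$ is the distance from the origin to the ray. So the order $(1-\mu,1)$ is attained. By \eqref{eq:Clinf}, in this example $\Cl$ is not the identity near any point of the corner.
\end{remark}

\begin{remark}
The modification in \eqref{eq:data} is already needed at decay rate one. For the flat metric and $V=\ang{t,z}^{-1}$, we may take $1/2<\mu<1$, and then $\psi=\rho^{-1}\operatorname{arsinh}(\rho t)$. For a nonzero solution, $e^{it|Z|^2}\hat u=e^{-i\psi}(f_++o(1))$ tends to zero weakly as $t\to+\infty$, but not in norm. So the unmodified asymptotic data do not exist.
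\end{remark}

\end{document}
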